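# Uniqueness of nonlocal curvature flows under continuity alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambolle, Morini and Ponsiglione constructed a level set flow for every monotone, translation invariant, continuous curvature. They proved uniqueness only for curvatures that are of first order or uniformly continuous. We prove the comparison principle for every curvature on $C^2$ sets, in every dimension, without either assumption. For variational curvatures this gives convergence of the whole minimizing movements scheme. The class $C^2$ is sharp: on each smaller class $C^{\ell,\beta}$ we construct a curvature with a continuum of solutions for one initial datum. The main tool is a $C^2$ version of Ilmanen's insertion lemma, valid for a dense set of translations.

## 1. Introduction

### 1.1. Setting

We follow [CMP], with the numbering of its September 2014 arXiv version. Fix integers $N,\ell\ge2$, and fix $\beta\in[0,1]$ and $T>0$. Let $\mathfrak C^{\ell,\beta}$ be the class of closures of open subsets of $\mathbb R^N$ with compact $C^{\ell,\beta}$ boundary. We identify such an open set with its closure.

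A *curvature* on $\mathfrak C^{\ell,\beta}$ is a real function $\kappa(x,E)$, defined for $E\in\mathfrak C^{\ell,\beta}$ and $x\in\partial E$, with the following properties.

- **(A)** If $E\subset F$ and $x\in\partial E\cap\partial F$, then $\kappa(x,F)\le\kappa(x,E)$.
- **(B)** $\kappa(x+y,E+y)=\kappa(x,E)$ for all $y\in\mathbb R^N$.
- **(C)** If $E_j\to E$ in $C^{\ell,\beta}$ and $\partial E_j\ni x_j\to x$, then $\kappa(x_j,E_j)\to\kappa(x,E)$.
- **(D)** The numbers $\kappa(x,B_\rho)$ and $-\kappa(x,\mathbb R^N\setminus B_\rho)$, $|x|=\rho$, are bounded below uniformly in $\rho>0$.

The level set equation of the motion $V=-\kappa$ is
$$\partial_tu+|Du|\,\kappa\big(x,\{u(\cdot,t)\ge u(x,t)\}\big)=0. \tag{1.1}$$

We recall the notion of solution [CMP, Definition 2.2]. Let $\bar c(\rho)$ be the largest of the numbers in (D) for a given $\rho$. Let $\mathcal F$ be the nonempty class of eventually constant $f\in C^\infty([0,\infty))$ such that $f(0)=f'(0)=f''(0)=0$, $f''(r)>0$ for small $r>0$, and $f'(r)\bar c(r)\to0$ as $r\to0$. Subsolutions, supersolutions and test functions are required to be independent of $x$ outside a compact subset of $\mathbb R^N$.

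A $C^\infty$ function $\varphi$ is *admissible* at $\hat z=(\hat x,\hat t)$ if either $D\varphi(\hat z)\ne0$, or
$$|\varphi(x,t)-\varphi(\hat z)-\varphi_t(\hat z)(t-\hat t)|\le f(|x-\hat x|)+\omega(|t-\hat t|)$$
for some $f\in\mathcal F$ and some smooth $\omega$ with $\omega(r)=o(r)$.

An upper semicontinuous $u:\mathbb R^N\times[0,T]\to\mathbb R$ is a *subsolution* if the following holds. Whenever $0<\hat t<T$, $\varphi$ is admissible at $\hat z$, and $u-\varphi$ attains at $\hat z$ its maximum over a time slab around $\hat t$:

- if $D\varphi(\hat z)=0$, then $\varphi_t(\hat z)\le0$;
- if $\varphi(\hat z)$ is a regular value of $\varphi(\cdot,\hat t)$, then $\varphi_t(\hat z)+|D\varphi(\hat z)|\,\kappa(\hat x,\{\varphi(\cdot,\hat t)\ge\varphi(\hat z)\})\le0$.

Supersolutions are defined symmetrically. A *solution* with datum $u_0$ is a function whose envelopes $u^*$ and $u_*$ are a subsolution and a supersolution, with $u^*(\cdot,0)\le u_0\le u_*(\cdot,0)$.

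### 1.2. Previous results

Under (A)–(D), solutions exist [CMP, Theorem 2.20]. If $\kappa$ is the curvature of a generalized perimeter in the sense of [CMP, Section 4], the minimizing movements approximations are precompact for uniform convergence, and every limit is a continuous solution [CMP, Proposition 7.14 and Theorem 7.16].

Comparison is proved in [CMP, Theorems 3.5 and 3.8] under either of two further hypotheses.

- **(FO)** The upper and lower relaxations of $\kappa$ agree on $C^{1,1}$ sets and do not depend on the second order part of the jet.
- **(C′)** For each $R>0$ there is a modulus $\omega_R$ such that $|\kappa(x,E)-\kappa(\Phi(x),\Phi(E))|\le\omega_R(\|\Phi-\mathrm{Id}\|_{C^{\ell,\beta}})$. This must hold for all $E$ with inner and outer tangent balls of radius $R$ at $x$, and all diffeomorphisms $\Phi$ equal to the identity outside $B_1(x)$.

The introduction of [CMP] asks for the weakest continuity assumption on $\kappa$ that yields uniqueness.

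To my knowledge, (FO) and (C′) have remained the most general sufficient conditions in this framework. The stability theorem of [CDNP] assumes (C′), and De Gennaro's uniqueness theorem for nonlinear flows [DG] assumes (FO) or (C′). Earlier results include [Ca, Sl, Im]. A separate, distributional theory treats particular flows, some of which violate (C): crystalline flows [CMNP], and fractional and Minkowski flows [CMR, ACM].

### 1.3. New results

**Theorem 1.** *Let $\kappa$ be any curvature on $\mathfrak C^{2,0}$. If $u$ is a subsolution and $v$ a supersolution of (1.1), and $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ on $\mathbb R^N\times[0,T)$.*

The time $T$ is excluded only because the definition imposes no condition there. Combining Theorem 1 with the existence and compactness results quoted above gives the following at once.

**Corollary 2.** *Let $\kappa$ be any curvature on $\mathfrak C^{2,0}$, and let $u_0$ be continuous and constant outside a compact set. Then the solution with datum $u_0$ is unique and continuous on $\mathbb R^N\times[0,T)$. If $\kappa$ is the curvature of a generalized perimeter, the whole family of minimizing movements approximations converges to it uniformly as the time step tends to zero.*

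**Theorem 3.** *For every $N\ge2$ and every $(\ell,\beta)\ne(2,0)$ there is a curvature on $\mathfrak C^{\ell,\beta}$, with $|\kappa|\le1$, for which (1.1) has a continuum of Lipschitz solutions with the same initial datum.*

Thus **axioms (A)–(D) imply uniqueness if and only if $(\ell,\beta)=(2,0)$.**

Theorem 1 rests on an insertion theorem. Call $(u,v)$ a *pair* on $\mathbb R^n$ if $u$ is semiconvex, $v$ is semiconcave, and each is constant outside a compact set.

**Theorem 4.** *Let $(u,v)$ be a pair on $\mathbb R^n$, and put $m(h)=\max_x\,[u(x+h)-v(x)]$. For a dense set of $h\in\mathbb R^n$, the function $m$ is differentiable at $h$ and there is $\phi\in C^2(\mathbb R^n)$ with*
$$u(\cdot+h)-m(h)\le\phi\le v. \tag{1.2}$$

Ilmanen's lemma [Il, Be, FZ] gives such a $\phi$ of class $C^{1,1}$ for every $h$. It cannot give $C^2$ for every $h$, as one sees by taking $u=v$ and $h=0$. The gain from $C^2$ is that a subsolution and a supersolution can be tested with the same set, so no modulus of continuity for $\kappa$ is needed.

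**An example outside the earlier theory.** Let $S$ be a cube of diameter less than $1$, with $0$ at the centre of a face. Let $H_E$ denote mean curvature, and put
$$\kappa(x,E)=H_E(x)+\frac{b-a}{b+a},\qquad a=\min\{1,|(E-x)\setminus S|\},\quad b=|S\setminus(E-x)|.$$
No $C^2$ set is a cube, so $a+b>0$ and (A)–(D) hold. The term $H_E$ rules out (FO). To see that (C′) fails, take $x=0$ and round the edges of $S$, so that $a=0$ and $b$ is tiny. Pushing out the opposite face by a fixed bump of height $\sqrt b$ then changes $\kappa$ from $1$ to almost $-1$.

**Plan.** Sections 2–4 prove (1.2) for almost every $h$ when $m$ is convex. Section 5 reduces the general case to this one by induction on the dimension. Sections 6 and 7 prove Theorems 1 and 3.

### 1.4. Notation and a regularizing operator

We write $|A|$ for the outer Lebesgue measure of a set and $|X|$ for the operator norm of a matrix. For a symmetric matrix $Q$, the inequality $D^2w\le Q$ means that $w-\frac12Qx\cdot x$ is concave.

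For bounded $w$ put
$$T_\rho w(x)=\inf_y\,[w(y)+|x-y|^2/\rho],\qquad \check T_\rho w=-T_\rho(-w),\qquad R_\rho=\check T_\rho T_{2\rho}\check T_\rho .$$
The operator $R_\rho$ is Bernard's form of the Lasry–Lions regularization. It preserves order and commutes with translations and with the addition of constants. The value $R_\rho w(x)$ depends only on $w$ in a ball about $x$, whose radius is controlled by $\rho$ and $\operatorname{osc}w$. By [Be, Lemmas 1 and 3]:

- $R_\rho w\in C^{1,1}$ and $|D^2R_\rho w|\le2/\rho$;
- $R_\rho w\le w$ if $D^2w\le(2/\rho)I$, and $R_\rho w\ge w$ if $D^2w\ge-(2/\rho)I$.

## 2. A measure estimate

The next lemma is the core of the argument. Its proof uses Macbeath regions and their comparability with caps, as in the cap coverings of [ELR, BL]. The additional step is to cut each selected cap off the convex set before selecting the next one.

**Lemma 5.** *Let $U\subset\mathbb R^n$ be an open ball, let $\mu\in C(\overline U)$ be convex, and let $a,b:\mathbb R^n\to\mathbb R$ be bounded. Put*
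$$\begin{aligned}
\mathcal D&=\{h\in U:\ a(z+h)-b(z-h)>2\mu(h)\text{ for some }z\in\mathbb R^n\},\\
\mathcal E&=\{z\in\mathbb R^n:\ a(z+h)-b(z-h')>\mu(h)+\mu(h')\text{ for some }h,h'\in U\}.
\end{aligned}$$
*Then $|\mathcal D|\le C_n|\mathcal E|$, where $C_n$ depends only on $n$.*

*Proof.* Assume $|\mathcal E|<\infty$. Let $\pi:\mathbb R^{n+1}\to\mathbb R^n$ be the projection along $e=e_{n+1}$, and put
$$P=\{(x,s):s\le a(x)\},\quad Q=\{(x,s):s\ge b(x)\},\quad K_0=\{(h,s):h\in U,\ s>\mu(h)\}.$$
Let $\Delta=\frac12(P-Q)$. For an open convex $K\subset K_0$ and $k\in K$, put
$$I(K)=(Q+K)\cap(P-K),\qquad M_K(k)=(K-k)\cap(k-K).$$
Then $\mathcal D=\pi(\Delta\cap K_0)$ and $\mathcal E=\pi I(K_0)$. The sets $M_K(k)$ are open, convex and symmetric. For $k\in\Delta\cap K$ they are uniformly bounded.

*Step 1: construction.* Let $\Lambda=3\cdot8^{n+1}+2$. We build open convex sets $K_0\supset K_1\supset\cdots$, each satisfying $K_j+[0,\infty)e\subset K_j$. If $\Delta\cap K_j=\emptyset$, we stop. Otherwise choose $p_j\in P$ and $q_j\in Q$ such that $k_j=\frac12(p_j-q_j)$ lies in $K_j$ and $M_j=M_{K_j}(k_j)$ satisfies
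$$|M_j|\ge\tfrac12\sup\{|M_{K_j}(k)|:k\in\Delta\cap K_j\}. \tag{2.1}$$
Let $\|\cdot\|_j$ be the norm with unit ball $M_j$. There is an affine function $\varphi_j$ with
$$\frac{\|k-k_j\|_j}{n+2}\le\varphi_j(k)\le1+\|k-k_j\|_j\qquad(k\in K_j). \tag{2.2}$$

To see this, note that the polar $K^\circ$ of $K_j-k_j$ is compact and contains $0$. It has nonempty interior because $\overline{K_j}$ contains no line. Let $c$ be its centroid, and set $\varphi_j(k)=1-c\cdot(k-k_j)$. For $k\in K_j$, let $[r_-,r_+]$ be the range of $y\mapsto y\cdot(k-k_j)$ on $K^\circ$. Then $r_-\le0\le r_+\le1$ and $\|k-k_j\|_j=\max\{r_+,-r_-\}$. Minkowski's classical centroid inequality in $\mathbb R^{n+1}$ gives
$$r_-\le c\cdot(k-k_j)\le r_+-\frac{r_+-r_-}{n+2},$$
and (2.2) follows.

Set $K_{j+1}=K_j\cap\{\varphi_j>\Lambda\}$. Since $\varphi_j\ge0$ on $K_j$, it is nondecreasing in the direction $e$. Hence $K_{j+1}$ has the required properties. By (2.2),
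$$K_j\setminus K_{j+1}\subset k_j+(n+2)\Lambda\overline{M_j}. \tag{2.3}$$

*Step 2: each cut removes a definite part of $\mathcal E$.* Put $z_j=\frac12(p_j+q_j)$. We claim that
$$\pi\big(z_j+\tfrac12M_j\big)\subset\pi I(K_j)\setminus\pi I(K_{j+1}). \tag{2.4}$$
Let $\zeta=z_j+\xi$ with $\xi\in\frac12M_j$. Both $\zeta-q_j=k_j+\xi$ and $p_j-\zeta=k_j-\xi$ lie in $K_j$, so $\zeta\in I(K_j)$. Suppose that $\zeta+se\in I(K_{j+1})$ for some $s\in\mathbb R$.

- If $s\le0$, then $\zeta=q'+k'$ with $q'\in Q$ and $k'\in K_{j+1}$. Put $k^*=k_j-\xi$, so that $k^*+k'=p_j-q'$.
- If $s>0$, then $\zeta=p'-k'$ with $p'\in P$ and $k'\in K_{j+1}$. Put $k^*=k_j+\xi$, so that $k^*+k'=p'-q_j$.

In both cases $k''=\frac12(k^*+k')$ lies in $\Delta\cap K_j$. Since $k^*+\frac12M_j\subset K_j$, the set $M_{K_j}(k'')$ contains $\frac14M_j$. It also contains $w=\frac12(k'-k^*)$, and (2.2) gives $\|w\|_j\ge(\Lambda-2)/2$.

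By convexity, $M_{K_j}(k'')$ contains $\frac18M_j+\theta w$ for all $0\le\theta\le\frac12$. Among these translates there are $\Lambda-2$ pairwise disjoint ones. Thus $|M_{K_j}(k'')|\ge3|M_j|$, contradicting (2.1). This proves (2.4).

*Step 3: conclusion.* By (2.4),
$$\sum_j|\pi M_j|\le2^n|\mathcal E|. \tag{2.5}$$
In particular $|M_j|\to0$ if the construction never stops. Let $K_\infty=\bigcap_jK_j$. By (2.1), or by the stopping rule, $\Delta$ does not meet the interior of $K_\infty$.

Suppose $h\in\mathcal D$ lies in none of the sets $\pi(K_j\setminus K_{j+1})$, and take $k\in\Delta\cap K_0$ with $\pi k=h$. Then $K_\infty$ contains an open vertical segment through $k$, but $k$ is not interior to $K_\infty$. A supporting hyperplane at $k$ must therefore be vertical. So $h$ lies on the boundary of the convex set $\pi K_\infty$, which is a null set. Now (2.3) and (2.5) give $|\mathcal D|\le(2(n+2)\Lambda)^n|\mathcal E|$. ∎

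## 3. A criterion for $C^2$ insertion

**Lemma 6.** *Let $f\le g$ be $C^{1,1}$ functions on $\mathbb R^n$, let $Z=\{f=g\}$, and let $X$ be a continuous field of symmetric matrices on $Z$. Suppose that for every $z\in Z$ and $\eta>0$ there are functions $\psi^\pm$ on a ball centred at $z$ with*
$$f\le\psi^-\le\psi^+\le g,\qquad D^2\psi^-\ge X(z)-\eta I,\qquad D^2\psi^+\le X(z)+\eta I.$$
*Then there is $\phi\in C^2(\mathbb R^n)$ with $f\le\phi\le g$.*

*Proof.* The proof is a Whitney-type gluing. By partitions of unity, the conclusion is local. Replacing $g$ by $g+\operatorname{dist}(\cdot,B_R)^2$, we may therefore assume that $Z$ is compact. It suffices to construct $\phi$ near $Z$, since elsewhere constants can be inserted locally. Extend $X$ continuously and put $d=\operatorname{dist}(\cdot,Z)$. Every function between $f$ and $g$ has the same value and gradient as $g$ at points of $Z$.

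*Step 1: two-sided local bounds.* Let $\psi^\pm$ be given on $B_r(z)$. Let $P$ be the quadratic polynomial with Hessian $X(z)$ that agrees with $g$ to first order at $z$, and put $\omega^\pm=\psi^\pm-P$. Then
$$-\tfrac\eta2|x-z|^2\le\omega^-\le\omega^+\le\tfrac\eta2|x-z|^2.$$
By semiconcavity and semiconvexity, $\omega^\pm$ are $C\eta r$-Lipschitz on $B_{r/2}(z)$.

Take a standard cutoff $\chi$ supported in that ball and equal to $1$ near $z$. Then $\pm D^2(\chi\omega^\pm)\le C\eta I$ on $\mathbb R^n$, with $C=C(n)$. For $\rho=2/(C\eta)$ we get $\chi\omega^-\le R_\rho(\chi\omega^+)\le\chi\omega^+$. So near $z$, the $C^{1,1}$ function $P+R_\rho(\chi\omega^+)$ lies between $f$ and $g$, and its Hessian is within $C\eta$ of $X(z)$.

*Step 2: gluing along $Z$.* Fix $k\ge1$. By Step 1, finitely many balls cover $Z$ and carry $C^{1,1}$ functions $\psi_i$ between $f$ and $g$ with $|D^2\psi_i-X|\le2^{-k-1}$ a.e. Glue them near $Z$ with a smooth partition of unity: $\phi_k=\sum\theta_i\psi_i$.

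The difference $D^2\phi_k-\sum\theta_iD^2\psi_i$ is a combination, with bounded coefficients, of the functions $\psi_i-g$ and $D(\psi_i-g)$. These are continuous and vanish on $Z$. Hence there is $\delta_k\in(0,1)$ with
$$f\le\phi_k\le g,\qquad|D^2\phi_k-X|\le2^{-k}\quad\text{a.e. in }\{d<2\delta_k\}.$$
We may assume $\delta_{k+1}\le\delta_k/2$.

Choose cutoffs $0\le\chi_k\le1$, equal to $1$ on $\{d\le\delta_k\}$ and supported in $\{d<2\delta_k\}$, with $|D^j\chi_k|\le C\delta_k^{-j}$ for $j=1,2$. Since $\phi_k-\phi_{k-1}$ vanishes to first order on $Z$, Taylor's formula gives $\|\chi_k(\phi_k-\phi_{k-1})\|_{C^{1,1}}\le C2^{-k}$. Therefore
$$\psi=\phi_1+\sum_{k\ge2}\chi_k(\phi_k-\phi_{k-1})$$
is $C^{1,1}$ on $O=\{d<\delta_1\}$. The partial sums are convex combinations of the $\phi_k$, so $f\le\psi\le g$. On $\{d<\delta_k\}$ the $k$-th partial sum is $\phi_k$, so
$$|D^2\psi-X|\le C2^{-k}\quad\text{a.e. in }\{d<\delta_k\}. \tag{3.1}$$
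In particular, $D\psi$ is differentiable at each $z\in Z$, with derivative $X(z)$.

*Step 3: smoothing off $Z$.* Take a locally finite smooth partition of unity $(\vartheta_i)_{i\ge1}$ on $O\setminus Z$, with compact supports $S_i$. Put $d_i=\min_{S_i}d$. Let $\tilde\psi_i$ be the mollification, at radius $\varepsilon_i<d_i/2$, of
$$(1-\lambda_i)\psi+\lambda_i(f+g)/2,\qquad0<\lambda_i<d_i.$$
The displayed function is strictly between $f$ and $g$ on $S_i$. Choosing first $\lambda_i$ and then $\varepsilon_i$ small, we ensure that $f\le\tilde\psi_i\le g$ on $S_i$ and
$$\|\vartheta_i\|_{C^2}\,\|\tilde\psi_i-\psi\|_{C^1(S_i)}\le2^{-i}d_i^2.$$

Put $\phi=\sum\vartheta_i\tilde\psi_i$ on $O\setminus Z$ and $\phi=\psi$ on $Z$. On $O\setminus Z$ the function $\phi$ is smooth, and
$$|\phi-\psi|+|D\phi-D\psi|+\Big|D^2\phi-\sum\vartheta_iD^2\tilde\psi_i\Big|\le Cd^2.$$
The bounds on the first two terms show that $D^2\phi(z)$ exists and equals $X(z)$ for $z\in Z$. The bound on the third term and (3.1) show that $D^2\phi-X\to0$ as $d\to0$. Hence $\phi\in C^2(O)$. ∎

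## 4. The convex case

**Proposition 7.** *Let $(u,v)$ be a pair on $\mathbb R^n$, let $U$ be an open ball, and let $m\in C(\overline U)$ be convex. Suppose that $u(x+h)-v(x)\le m(h)$ for all $x\in\mathbb R^n$ and $h\in\overline U$. Then for almost every $h\in U$ there is $\phi\in C^2(\mathbb R^n)$ satisfying (1.2).*

The proof occupies this section.

### 4.1. An interpolating family

For $0\le t\le1$ consider the Hopf–Lax functions and their regularizations
$$w_t(x)=\min_{k\in\overline U}\,[v(x-tk)+tm(k)],\qquad W_t=R_\rho w_t.$$
We have $w_0=v$ and $w_1\ge u$. Fix $\rho$ so small that $W_0\le v$ and $W_1\ge u$.

The function $W_t(x)$ is jointly continuous, is independent of $x$ outside a fixed ball, and satisfies $|D^2W_t|\le L:=2/\rho$. Moreover,
$$W_s(x+(s-t)k)\le W_t(x)+(s-t)m(k)\qquad(t<s,\ k\in\overline U). \tag{4.1}$$
Indeed, convexity of $m$ gives (4.1) for $w$, and $R_\rho$ preserves it.

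For $t<s$ define the defect
$$d_{t,s}(x,y)=W_t(x)+(s-t)\,m\Big(\frac{y-x}{s-t}\Big)-W_s(y)\in[0,\infty],$$
with $m=+\infty$ outside $\overline U$. It is lower semicontinuous. The inequality $d_{t,s}(x+\zeta,y+\zeta)\ge0$ gives
$$W_s(y+\zeta)-W_s(y)\le W_t(x+\zeta)-W_t(x)+d_{t,s}(x,y)\qquad(\zeta\in\mathbb R^n). \tag{4.2}$$
Put $r_t(x,\zeta)=W_t(x+\zeta)-W_t(x)-DW_t(x)\cdot\zeta$. If the defect vanishes, (4.2) forces $DW_s(y)=DW_t(x)$. Hence
$$d_{t,s}(x,y)=0\quad\Longrightarrow\quad r_s(y,\cdot)\le r_t(x,\cdot). \tag{4.3}$$

For $h\in U$ put
$$g_t(x)=W_t(x+th)-tm(h),\qquad Z_h=\{g_0=g_1\}.$$
We suppress the dependence of $g_t$ on $h$. For $t<s$ we have $g_t(x)-g_s(x)=d_{t,s}(x+th,x+sh)$, and so
$$u(\cdot+h)-m(h)\le g_1\le g_s\le g_t\le g_0\le v.$$
It therefore suffices to verify, for almost every $h$, the hypothesis of Lemma 6 for $g_1\le g_0$.

### 4.2. A dichotomy

**Lemma 8.** *Let $0\le t_-<t_+\le1$, and put $t_0=(t_-+t_+)/2$ and $\tau=t_+-t_0$. Let $F,G\subset\mathbb R^n$ be closed. For all $h\in U$ outside a set of measure at most $C_n\tau^{-n}|\mathbb R^n\setminus(F\cup G)|$, every $z\in Z_h$ satisfies at least one of the following.*

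1. *There is $y\in G$ with $d_{t_-,t_0}(z+t_-h,y)=0$.*
2. *For every $x$ near $z$ there is $y\in F$ with $d_{t_0,t_+}(y,x+t_+h)\le g_{t_-}(x)-g_{t_+}(x)$.*

*Proof.* Put
$$d_F(x)=\inf_{y\in F}d_{t_0,t_+}(y,x),\qquad d_G(x)=\inf_{y\in G}d_{t_-,t_0}(x,y).$$
Since $\overline U$ is compact, these functions are lower semicontinuous, and the infima are attained when finite. For $\delta>0$ apply Lemma 5 on the ball $\tau U$, with
$$\mu(k)=\tau m(k/\tau),\qquad a=W_{t_+}+\min\{d_F,\delta\},\qquad b=W_{t_-}+(\delta-d_G)_+.$$
For $y\in\mathbb R^n$ and $k,k'\in\tau U$,
$$\begin{aligned}
a(y+k)-\mu(k)-W_{t_0}(y)&=\min\{d_F(y+k),\delta\}-d_{t_0,t_+}(y,y+k)\le\delta\,\mathbf 1_{y\notin F},\\
b(y-k')+\mu(k')-W_{t_0}(y)&=(\delta-d_G(y-k'))_++d_{t_-,t_0}(y-k',y)\ge\delta\,\mathbf 1_{y\in G}.
\end{aligned}$$
Thus $\mathcal E\subset\mathbb R^n\setminus(F\cup G)$. By Lemma 5 there is a set $D_\delta\subset U$, with the stated measure bound, such that for $h\notin D_\delta$ and all $x$,
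$$\min\{d_F(x+t_+h),\delta\}\le g_{t_-}(x)-g_{t_+}(x)+(\delta-d_G(x+t_-h))_+. \tag{4.4}$$
The set $\liminf_jD_{1/j}$ obeys the same measure bound. For $h$ outside it, (4.4) holds for arbitrarily small $\delta$.

Suppose alternative 1 fails at $z\in Z_h$. Then we can choose such a $\delta$ with $\delta<d_G(z+t_-h)$. For $x$ near $z$, the last term of (4.4) vanishes and $g_{t_-}(x)-g_{t_+}(x)<\delta$. This gives alternative 2. ∎

We use Lemma 8 in the following way. If $|\mathbb R^n\setminus(F_j\cup G_j)|\to0$, then for almost every $h$ its conclusion holds for $(F_j,G_j)$ for at least one $j$. We apply this to countably many sequences, all chosen independently of $h$.

### 4.3. Second derivatives at all contact points

**Claim A.** *For almost every $h$, the following holds for every $z\in Z_h$. There is a set $\Theta(z)\subset(0,1)$ with countable complement such that, for $t\in\Theta(z)$, the function $g_t$ has a second order Taylor expansion at $z$. Its Hessian $X_t(z)$ is nonincreasing in $t$ and satisfies $|X_t(z)|\le L$.*

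*Proof.* For $z\in Z_h$ and $e\in\mathbb Q^n$, let $\overline q_t(e)$ and $\underline q_t(e)$ be the upper and lower limits of $\varepsilon^{-2}r_t(z+th,\varepsilon e)$ as $\varepsilon\downarrow0$. By (4.3), both are nonincreasing in $t$.

Say that two finite sets $\mathcal A,\mathcal B\subset\mathbb Q^n\times\mathbb Q$ form a *cover* if every symmetric matrix $Y$ with $|Y|\le L$ satisfies
$$\tfrac12Ye\cdot e<c\ \text{ for some }(e,c)\in\mathcal A,\qquad\text{or}\qquad\tfrac12Ye\cdot e>c\ \text{ for some }(e,c)\in\mathcal B.$$
Given a cover and rational $t_-<t_+$, consider the closed sets
$$\begin{aligned}
F_j&=\bigcup_{(e,c)\in\mathcal A}\{y:\ r_{t_0}(y,\varepsilon e)\le c\varepsilon^2\text{ for }0\le\varepsilon\le1/j\},\\
G_j&=\bigcup_{(e,c)\in\mathcal B}\{y:\ r_{t_0}(y,\varepsilon e)\ge c\varepsilon^2\text{ for }0\le\varepsilon\le1/j\}.
\end{aligned}$$
The complements of $F_j\cup G_j$ are bounded, as one sees by taking $Y=0$. They decrease to a null set, because $W_{t_0}$ is twice differentiable almost everywhere.

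Apply Lemma 8, taking $x=z$ in alternative 2, and then use (4.3). For almost every $h$, every $z\in Z_h$, every cover and all rational $t_-<t_+$, we obtain
$$\overline q_{t_+}(e)\le c\ \text{ for some }(e,c)\in\mathcal A,\qquad\text{or}\qquad\underline q_{t_-}(e)\ge c\ \text{ for some }(e,c)\in\mathcal B. \tag{4.5}$$

It follows that there is $Y$ with $|Y|\le L$ and
$$\overline q_{t_+}(e)\le\tfrac12Ye\cdot e\le\underline q_{t_-}(e)\qquad\text{for all }e\in\mathbb Q^n. \tag{4.6}$$
Otherwise, each $Y$ would admit a rational $(e,c)$ with $\frac12Ye\cdot e<c<\overline q_{t_+}(e)$ or $\frac12Ye\cdot e>c>\underline q_{t_-}(e)$. Compactness of $\{|Y|\le L\}$ would then produce a cover violating (4.5).

Let $\Theta(z)$ be the set of common continuity points in $(0,1)$ of the countably many monotone functions $t\mapsto\overline q_t(e)$ and $t\mapsto\underline q_t(e)$. For $t\in\Theta(z)$, let $t_\pm\to t$ in (4.6) and take a limit point $X_t(z)$ of the matrices $Y$. This gives
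$$\overline q_t(e)=\underline q_t(e)=\tfrac12X_t(z)e\cdot e\qquad(e\in\mathbb Q^n).$$
The functions $e\mapsto\varepsilon^{-2}r_t(z+th,\varepsilon e)$ are locally equi-Lipschitz, so they converge locally uniformly. This is the required expansion. ∎

### 4.4. Hessian bounds in a neighbourhood

**Claim B.** *For almost every $h$, the following holds for all $z\in Z_h$, $t\in\Theta(z)$ and $\eta>0$.*

- *If $t<s\le1$, then on some ball centred at $z$ there is $\psi$ with $g_s\le\psi\le g_t$ and $D^2\psi\le X_t(z)+\eta I$.*
- *If $0\le s<t$, then on some ball centred at $z$ there is $\psi$ with $g_t\le\psi\le g_s$ and $D^2\psi\ge X_t(z)-\eta I$.*

*Proof.* For rational $t_-<t_+$, a rational symmetric matrix $Q$ and a rational $\varepsilon>0$, put
$$F=\{y:\ r_{t_0}(y,\zeta)\le\tfrac12Q\zeta\cdot\zeta\text{ for }|\zeta|\le\varepsilon\},\qquad G_j=\{\operatorname{dist}(\cdot,F)\ge1/j\}.$$
The closed set $F$ is bounded or has bounded complement, so $|\mathbb R^n\setminus(F\cup G_j)|\to0$. Discard the null sets of $h$ given by Lemma 8 for all these choices, and the null set of Claim A.

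Now let $z$, $t<s$ and $\eta$ be given. Choose the rational data so that $t<t_-<t_+<s$, $X_t(z)<Q<X_t(z)+\eta I$, and
$$r_t(z+th,\zeta)\le\tfrac12Q\zeta\cdot\zeta\qquad(|\zeta|\le\varepsilon).$$
By (4.3), used twice, every $y$ with $d_{t_-,t_0}(z+t_-h,y)=0$ lies in $F$, and hence in no $G_j$. So alternative 2 holds for all $x$ in a ball $O$ centred at $z$. We take $O$ of diameter less than $\varepsilon$.

For $x\in O$, let $y\in F$ be given by alternative 2, and put $p_x=DW_{t_0}(y)$. By (4.2),
$$g_{t_+}(x+\zeta)\le g_{t_-}(x)+p_x\cdot\zeta+\tfrac12Q\zeta\cdot\zeta\qquad(|\zeta|\le\varepsilon).$$
Therefore the function
$$\psi(x')=\inf_{x\in O}\Big[g_{t_-}(x)+p_x\cdot(x'-x)+\tfrac12Q(x'-x)\cdot(x'-x)\Big]$$
satisfies $g_s\le g_{t_+}\le\psi\le g_{t_-}\le g_t$ and $D^2\psi\le Q$ on $O$. This is the first assertion.

The argument used only (4.1) and the properties of $W$ listed just before it. These also hold for $\widetilde W_t(x)=-W_{1-t}(-x)$. The corresponding functions are $\tilde g_t(x)=-g_{1-t}(-x-h)-m(h)$. The first assertion for $\widetilde W$ is the second assertion for $W$. ∎

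### 4.5. End of the proof of Proposition 7

Fix $h$ satisfying Claims A and B, and put
$$X(z)=\int_0^1X_t(z)\,dt\qquad(z\in Z_h).$$
Fix $z\in Z_h$ and a large integer $J$. Choose $\theta\in(0,1)$ such that $t_i=(i-\theta)/J$ lies in $\Theta(z)$ for $1\le i\le J$. For $i<J$ pick $s_i\in(t_i,t_{i+1})$. On a common ball $O$ centred at $z$, Claim B gives functions with
$$g_{t_{i+1}}\le\psi_i^-\le g_{s_i}\le\psi_i^+\le g_{t_i},$$
$$D^2\psi_i^-\ge X_{t_{i+1}}(z)-I/J,\qquad D^2\psi_i^+\le X_{t_i}(z)+I/J.$$

Let $\psi^\pm$ be the mean of the $\psi_i^\pm$ over $i<J$. Then $g_1\le\psi^-\le\psi^+\le g_0$. Since $X_t(z)$ is monotone and bounded, its Riemann sums approximate $X(z)$ within $C/J$, with $C=C(L)$. Hence
$$D^2\psi^-\ge X(z)-(C/J)I,\qquad D^2\psi^+\le X(z)+(C/J)I.$$

It remains to show that $X$ is continuous at $z$. At any $z'\in Z_h\cap O$, all the functions $g_t$ and $\psi_i^\pm$ take the same value. So for $t\in\Theta(z')$,
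$$X_t(z')\le X_{t_i}(z)+I/J\quad\text{if }t>t_{i+1},\qquad X_t(z')\ge X_{t_{i+1}}(z)-I/J\quad\text{if }t<t_i.$$
Integrating in $t$ gives $|X(z')-X(z)|\le C/J$. Thus $X$ is continuous, and Lemma 6 applies. ∎

## 5. Proof of Theorem 4

We prove the following statement by induction on $n$.

> $(S_n)$ Let $U\subset\mathbb R^n$ be an open ball and let $m\in C(\overline U)$. Consider countably many pairs $(u,v)$, each satisfying $u(x+h)-v(x)\le m(h)$ for $x\in\mathbb R^n$ and $h\in\overline U$. Then there is $h\in U$ at which $m$ is superdifferentiable, and at which every one of the pairs admits $\phi\in C^2$ satisfying (1.2).

This implies Theorem 4. The function $m$ there is semiconvex, so it is differentiable wherever it is superdifferentiable.

For $n=0$, functions are numbers and the statement is trivial. Let $n\ge1$. If $m$ is convex, almost every $h$ works, by Proposition 7.

Suppose $m$ is not convex. Then it exceeds its linear interpolant somewhere on a segment in $U$. Rotate so that this segment is parallel to the first axis, and write $h=(h_1,h')$. By continuity there are $p\in\mathbb R$, an interval $[a,b]$ and a ball $U'\subset\mathbb R^{n-1}$, with $[a,b]\times\overline{U'}\subset U$, such that for every $h'\in\overline{U'}$ the maximum
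$$\tilde m(h')=\max_{a\le s\le b}\,[m(s,h')-ps]$$
is attained in $(a,b)$.

For each given pair $(u,v)$, and all compact intervals $I,J$ with rational endpoints and $I-J\subset[a,b]$, put
$$u_I(x')=\max_{s\in I}\,[u(s,x')-ps],\qquad v_J(x')=\min_{s\in J}\,[v(s,x')-ps].$$
These are countably many pairs on $\mathbb R^{n-1}$, and they satisfy $u_I(x'+h')-v_J(x')\le\tilde m(h')$. By $(S_{n-1})$ there is $h'\in U'$ at which $\tilde m$ is superdifferentiable, together with $C^2$ functions $\phi_{IJ}$ such that
$$u_I(\cdot+h')-\tilde m(h')\le\phi_{IJ}\le v_J.$$

Let $h_1\in(a,b)$ attain $\tilde m(h')$, and put $h=(h_1,h')$. For $k$ near $h$ we have $m(k)\le\tilde m(k')+pk_1$, with equality at $k=h$. So $m$ is superdifferentiable at $h$.

Given $s\in\mathbb R$, choose $I$ and $J$ as above containing $s+h_1$ and $s$, respectively, in their interiors. For $x_1$ near $s$ and all $x'$,
$$u(x+h)-m(h)\le u_I(x'+h')-\tilde m(h')+px_1\le\phi_{IJ}(x')+px_1\le v(x).$$
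A partition of unity in $x_1$ now gives $\phi$. ∎

## 6. Proof of Theorem 1

The function $u$ is bounded above and $v$ is bounded below. The maximum of a subsolution and a constant is a subsolution, and symmetrically for supersolutions. Replace $u$ by $\max\{u,\inf v\}$, and then $v$ by $\min\{v,\sup u\}$. The initial inequality is preserved, so we may assume that $u$ and $v$ are bounded.

*Step 1: regularization.* Fix a nondecreasing $f\in\mathcal F$ that vanishes to infinite order at $0$. To obtain one, multiply the derivative of any element of $\mathcal F$ by $e^{-1/r}$ and by a cutoff, and integrate. Then $f(|x|)$ is smooth. For large $\lambda$ put
$$\begin{aligned}
\overline u(x,t)&=\max_{y,s}\,[u(y,s)-\lambda f(|x-y|)-\lambda(t-s)^2],\\
\underline v(x,t)&=\min_{y,s}\,[v(y,s)+\lambda f(|x-y|)+\lambda(t-s)^2],\\
M(h,t)&=\max_x\,[\overline u(x+h,t)-\underline v(x,t)],
\end{aligned}$$
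where $s,t\in[0,T]$.

All optimal points $(y,s)$ satisfy $|x-y|+|t-s|<\delta$, where $\delta=\delta(\lambda)\to0$ as $\lambda\to\infty$. We may assume $f'>0$ on $(0,\delta]$. For each $t$, $(\overline u(\cdot,t),\underline v(\cdot,t))$ is a pair. The function $M$ is Lipschitz and jointly semiconvex.

Fix $t\in(\delta,T-\delta)$ and let $h$ belong to the dense set of Theorem 4. Then $p=D_hM(h,t)$ exists, and there is $\phi\in C^2$ with
$$\overline u(\cdot+h,t)-M(h,t)\le\phi\le\underline v(\cdot,t). \tag{6.1}$$
Let $Z\ne\emptyset$ be the set where the two outer functions agree, and let $x_0\in Z$.

Take any optimal point $(y,s)$ for $\overline u(x_0+h,t)$ and any optimal point $(y',s')$ for $\underline v(x_0,t)$. Put
$$a=2\lambda(s-t),\qquad b=2\lambda(t-s').$$
Freezing $x_0,y,s,y',s'$ gives a smooth function that touches $M$ from below at $(h,t)$. Hence $(p,a-b)$ is a subgradient of $M$ at $(h,t)$. Using also (6.1), we get
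$$p=D\phi(x_0)=-\lambda D_xf(|x+h-y|)\big|_{x=x_0}=\lambda D_xf(|x-y'|)\big|_{x=x_0}. \tag{6.2}$$
In Steps 2 and 3 we show that the optimal points can be chosen with $a\le b$.

*Step 2: the case $p=0$.* By (6.2), $y=x_0+h$ and $y'=x_0$. The function $\varphi(x,\sigma)=\lambda f(|x-y|)+\lambda(\sigma-t)^2$ is admissible at $(y,s)$, and $u-\varphi$ is maximal there. Hence $a\le0$. Symmetrically, $b\ge0$.

*Step 3: the case $p\ne0$.* We first modify $\phi$ away from $Z$ so that it is constant outside a compact set and $c=\phi(x_0)$ is a regular value.

By (6.2), $D\phi=p\neq0$ on $Z$. So the two outer functions in (6.1) have different constant values at infinity, and $Z$ is compact. By gluing to a constant, we may assume that $\phi$ is constant outside a compact set. Choose a bounded open $O\supset Z$ with $D\phi\ne0$ on $\overline O$, and a cutoff $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ near $Z$. On $\operatorname{supp}(1-\chi)$, the gap between the outer functions has a positive lower bound.

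Take a fine mollification of the mean of the outer functions. Form a convex combination of it, with small weight, and $\phi$, and mollify again. This gives $\psi\in C^\infty$, constant outside a compact set and as close to $\phi$ in $C^1$ as we wish. On $\operatorname{supp}(1-\chi)$ it lies between the outer functions with a positive margin. By Sard's theorem, after adding a small constant to $\psi$, the number $c$ is a regular value of $\psi$. The function $\chi\phi+(1-\chi)\psi$ satisfies (6.1), has no critical point in $\overline O$, and equals $\psi$ outside $O$. We rename it $\phi$.

Now $E=\{\phi\ge c\}$ belongs to $\mathfrak C^{2,0}$, and $x_0\in\partial E$. Let $\theta$ be smooth, constant outside a compact set, zero at $x_0$ and positive elsewhere. Let $\phi_j$ be a sufficiently fine mollification of $\phi+\theta/j$. Then $\phi_j\to\phi$ in $C^2$, and $\overline u(\cdot+h,t)-\phi_j$ attains its maximum at points $x_j\to x_0$.

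Let $(y_j,s_j)$ be optimal for $\overline u(x_j+h,t)$. By the definition of $\overline u$, the function
$$(x,\sigma)\mapsto u(x,\sigma)-\phi_j(x-y_j+x_j)-\lambda(\sigma-t)^2$$
is maximal at $(y_j,s_j)$. For large $j$, the number $\phi_j(x_j)$ is a regular value of $\phi_j$, and $E_j=\{\phi_j\ge\phi_j(x_j)\}$ converges to $E$ in $C^2$. The subsolution property and (B) give
$$2\lambda(s_j-t)+|D\phi_j(x_j)|\,\kappa(x_j,E_j)\le0.$$
By upper semicontinuity, any limit point $(y,s)$ of $(y_j,s_j)$ is optimal for $\overline u(x_0+h,t)$. For this choice, (C) yields
$$a+|p|\,\kappa(x_0,E)\le0.$$
The same argument for $v$, with $\phi-\theta/j$, gives an optimal point $(y',s')$ with
$$b+|p|\,\kappa(x_0,E)\ge0.$$
The set $E$ is the same in both inequalities, so $a\le b$.

*Step 4: conclusion.* The subdifferential of $M$ is bounded and has closed graph. By the density of the translations $h$, at every point of $\mathbb R^N\times(\delta,T-\delta)$ the function $M$ has a subgradient with nonpositive time component. Hence $\partial_tM\le0$ almost everywhere in this region, and $M$ is nonincreasing in time there. For $\delta<t<T-\delta$,
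$$\begin{aligned}
\sup_x\,(u-v)(x,t)&\le M(0,t)\le M(0,\delta)\\
&\le\sup\{u(y,s)-v(y',s'):\ |y-y'|\le2\delta,\ \ s,s'\in[0,2\delta]\}.
\end{aligned}$$
Let $\lambda\to\infty$. Since $u$ and $v$ are semicontinuous and independent of $x$ outside a compact set, the right side tends to $\sup_x(u-v)(x,0)\le0$. ∎

## 7. Proof of Theorem 3

If $(\ell,\beta)\ne(2,0)$, then $\mathfrak C^{\ell,\beta}\subset\mathfrak C^{2,\alpha}$ for some $\alpha\in(0,1]$.

**Lemma 9.** *There is a convex body $K\subset\mathbb R^N$, with $0$ in its interior, such that no $E\in\mathfrak C^{2,\alpha}$ satisfies*
$$K-z\subset E\subset3(K-z')\qquad\text{for some }z,z'\in\partial K. \tag{7.1}$$

*Proof.* Put $r_k=2^{-k^2}$, and consider the measure
$$\sigma=2\pi\sum_{k\ge1}2^{-k}r_k\sum_{j\in\mathbb Z}\delta_{jr_k}$$
on $\mathbb R$. It is even and $\frac12$-periodic, has mass $\pi$ per period, and has full support.

Take a unit speed plane curve whose tangent angle $\vartheta$ satisfies $d\vartheta=\sigma$. Since $\vartheta(s+\frac12)=\vartheta(s)+\pi$, the curve closes after length $1$. It bounds a strictly convex, centrally symmetric body, which we centre at $0$. This body is also symmetric about the axis through the points with parameters $0$ and $\frac12$. Let $K$ be this body if $N=2$, and the body of revolution about this axis if $N>2$. In both cases $K$ is strictly convex.

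Suppose (7.1) holds. Then $0\in\partial E$, and every outer unit normal of $K$ at $z'$ equals the outer normal $\nu$ of $E$ at $0$. The vector $\nu$ is then also an outer normal of $K$ at $z$. By strict convexity $z=z'$, and $K$ has a unique normal there. By symmetry, $\nu$ lies in the meridian plane through $z$. Intersecting with this plane, we may assume $N=2$.

Near $0$, write $\partial(K-z)$ and $\partial E$ as the graphs of functions $F\ge0$ and $\varphi$ over their common tangent line. Then
$$3F(x/3)\le\varphi(x)\le F(x),\qquad\varphi(x)=cx^2+O(|x|^{2+\alpha}),\quad c\ge0.$$
If $c>0$, then $\liminf_{x\to0}F(x)/x^2>0$. If $c=0$, then $F(x)=O(|x|^{2+\alpha})$. We exclude both possibilities.

Let $s_0$ be the parameter of $z$. The point with parameter $s_0\pm s$ has abscissa $\pm s(1+o(1))$ as $s\downarrow0$, and its height is
$$\int_0^s\sin|\vartheta(s_0\pm r)-\vartheta(s_0)|\,dr.$$

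One of the two open intervals of length $r_k/2$ adjacent to $s_0$ contains no multiple of $r_k$. Its $\sigma$-measure is at most $2\pi\sum_{j>k}2^{-j}r_k/2=\pi2^{-k}r_k$. So the height at its far endpoint is at most $\pi2^{-k}r_k^2/2$. Hence $\liminf_{x\to0}F(x)/x^2=0$.

On the other hand, $(s_0,s_0+r_k]$ contains an atom of mass at least $2\pi2^{-k}r_k$. So for large $k$ the height at $s_0+2r_k$ is at least $2^{-k}r_k^2$. This is not $O(r_k^{2+\alpha})$. ∎

**The curvature.** We use a Urysohn-type quotient. For a nonempty closed set $E$ put
$$\begin{aligned}
A(E)&=\min_{z\in\partial K}\ \max_{y\in K-z}\operatorname{dist}(y,E),\\
B(E)&=\min_{z\in\partial K}\ \sup_{y\in E}\,\min\{1,\operatorname{dist}(y,3(K-z))\}.
\end{aligned}$$
Both are $1$-Lipschitz for the Hausdorff distance. With respect to inclusion, $A$ is nonincreasing and $B$ is nondecreasing. By Lemma 9, $A+B>0$ on $\mathfrak C^{\ell,\beta}$. Therefore
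$$\kappa(x,E)=\frac{A(E-x)-B(E-x)}{A(E-x)+B(E-x)}\in[-1,1]$$
satisfies (A)–(D).

For $z\in\partial K$ and $1\le\lambda\le3$ we have $K-z\subset\lambda(K-z)\subset3(K-z)$. Hence, for such $\lambda$ and for $x\in\partial E\cap\partial(\lambda K)$,
$$\lambda K\subset E\ \Rightarrow\ \kappa(x,E)=-1,\qquad E\subset\lambda K\ \Rightarrow\ \kappa(x,E)=1. \tag{7.2}$$

**The solutions.** Let $\|\cdot\|_K$ be the norm with unit ball $K$. Put $R=\max_{x\in K}|x|$ and $\theta(s)=\min\{1,(2-s)_+\}$. For $0\le c\le\min\{1/R,1/T\}$ define
$$u_c(x,t)=\theta(\|x\|_K-ct).$$
These are distinct Lipschitz functions with compact support and the same initial datum. We check that each is a solution.

Suppose $u_c-\varphi$ has a maximum or a minimum at $(x,t)$, with $0<t<T$, and put $\lambda=\|x\|_K$. If $\lambda-ct\notin[1,2]$, then $u_c$ is locally constant. So $D\varphi=0$ and $\varphi_t=0$ at $(x,t)$, and there is nothing more to check.

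Otherwise $1\le\lambda\le3$, and $u_c$ is constant along the line $s\mapsto(x+csx/\lambda,\,t+s)$ near $s=0$. Hence, at $(x,t)$,
$$|\varphi_t|=c\,|D\varphi\cdot x/\lambda|\le|D\varphi|.$$
This settles the case $D\varphi(x,t)=0$.

Now let $\varphi(x,t)$ be a regular value of $\varphi(\cdot,t)$, and put $E=\{\varphi(\cdot,t)\ge\varphi(x,t)\}$.

- At a maximum, $E\supset\{u_c(\cdot,t)\ge u_c(x,t)\}\supset\lambda K$. By (7.2), $\varphi_t+|D\varphi|\,\kappa(x,E)=\varphi_t-|D\varphi|\le0$.
- At a minimum, the interior of $E$ lies in $\{u_c(\cdot,t)>u_c(x,t)\}\subset\lambda K$. By (7.2), $\varphi_t+|D\varphi|\,\kappa(x,E)=\varphi_t+|D\varphi|\ge0$.

So every $u_c$ is a solution. ∎
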